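\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newtheorem{remark}[thm]{Remark}

\newcommand{\T}{\mathbb{T}_N^d}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\rst}{\rho_\star^{\rm st}}
\newcommand{\ttr}{\tau_{\rm tr}}

\begin{document}
\title[FEP in Higher Dimensions: Short Proofs]{Facilitated Exclusion Process in
Higher Dimensions: Short Proofs for Recurrent Classes and Transience Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the three main theorems of Kim, Lee and
Seo on the facilitated exclusion process (FEP) on the discrete torus of side $N$
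and dimension $d\ge2$. A single lemma on recurrent classes replaces their two
constructions of legal paths. It yields both the structural threshold $1-2^{-d}$
and a criterion for transience. At low density we follow the sites visited by one
trajectory, which removes the need for an island decomposition. The shorter
arguments also prove more. The upper bound on the absorption time drops from
$(\log N)^{3d+1}$ to $(\log N)^3$. For even $N$, the lower bound on the transience
time rises from $cN/\log N$ to any $o(N)$, and its range of densities grows from
$(1/2,3/4)$ to $(1/2,1-2^{-d})$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Facilitated Exclusion Process and Two Questions}
In the facilitated exclusion process (FEP) on $\T=(\mathbb Z/N\mathbb Z)^d$, a
particle steps to a vacant neighboring site at rate one, but only when another
particle stands directly behind it. Particles are conserved and many steps are
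forbidden, so the configurations with a given number of particles may split into
several recurrent classes and a set of transient states. One then asks
\emph{at which densities the recurrent class is unique}, and \emph{how long the
process started from a product measure remains transient}.

\subsection{Earlier Results and Conjectures}
For $d=1$ the threshold is $1/2$. Above it the recurrent class is unique, and it
is reached from Bernoulli initial data in poly-logarithmic time \cite{BESS20}.
Below it the process freezes, in a time of exact order $(\log N)^3$
\cite{BEKL26}. The worst-case transience time is found in \cite{EM24}.

For $d\ge2$, Kim, Lee and Seo \cite[Theorems 2.1, 2.3 and 2.5]{KLS26} proved the
following.
\begin{enumerate}
\item The threshold for uniqueness of the recurrent class is $\rst=1-2^{-d}$.
\item At small densities, the process is absorbed at a time between $c\log N$ and
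$c'(\log N)^{3d+1}$ with high probability.
\item For densities in $(1/2,3/4)$ and even $N$, the process is still transient at
time $cN/\log N$ with high probability.
\end{enumerate}
They conjecture that the transience time is exponential in $N^d$ throughout
$(1/2,\rst)$, and they list the extension of (3) to that interval as a possible
improvement \cite[Remark 2.6]{KLS26}. We know of no other proof of (1)--(3).

\subsection{Our Contributions}
We reprove all three statements without using any result of \cite{KLS26} or of the
one-dimensional theory.

\subsubsection*{Main Result 1: The Structural Threshold}
Theorem \ref{thm1} is (1), with the same finite-volume bounds as in \cite{KLS26}.
One argument covers even and odd $N$.

\subsubsection*{Main Result 2: Absorption at Low Density}
Theorem \ref{thm2} is (2), with the exponent $3$ in place of $3d+1$.

\subsubsection*{Main Result 3: Long Transience up to the Structural Threshold}
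Theorem \ref{thm3} is (3), for every density in $(1/2,\rst)$ and every time $o(N)$.

\subsubsection*{Ideas of the Proofs}
Call the number of odd coordinates of a site its level. Inside a recurrent class,
we move particles to lower levels for as long as we can, and otherwise move them
within their own level. Moves at low levels never consult higher levels, so they
can be replayed while a chosen higher particle stands still. It follows that, if
the two ends of an edge can each be occupied, then so can every site of the line
through that edge (Proposition \ref{prop:line}; for odd $N$ the wrap-around edges
are excepted). This is the main new point. It replaces the transport of a full box
in \cite[Lemmas 3.2 and 3.5]{KLS26} and the row-by-row construction in
\cite[Lemma 5.4]{KLS26}.

The resulting criterion for transience asks only for two adjacent particles on
each of $2^{d-1}$ fixed lines. This can be checked by independent trials, so no
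concentration estimate for line densities is needed.

At low density, each connected component of the set of visited sites has
$O(\log N)$ sites and evolves as if it were alone. The components depend on the
future, but there are only polynomially many candidates for them, and a union
bound handles all candidates at once. Islands, thick sets and the covering lemma
\cite[Lemma 4.5]{KLS26} are therefore not needed.

Several ingredients are taken from \cite{KLS26} and proved again here. In Section
\ref{sec3} these are the pigeonhole argument for a full box, the set $\Gamma$ with
its two-jump moves, and the parity obstruction to uniqueness. In Section
\ref{sec4} they are the density bound for visited components (from the proof of
their Lemma 4.4), the count of connected sets, the second moment $Q$, and the use
of silent clocks for the lower bound. Connected sets are counted in a similar way
to prove fixation of activated random walks; see \cite{Rol15}. The chain estimate
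in Section \ref{sec5} is the classical finite speed of propagation for the
graphical construction \cite{Har72}, and appears as \cite[Lemma 5.6]{KLS26}.

\section{Main Results}

\begin{notation}
We fix $d\ge2$ and write $m=\lfloor N/2\rfloor$. Positive constants $c,c'$ may
depend on $d$ and the density, but not on $N$. ``With high probability'' refers to
the limit $N\to\infty$. Coordinates take values in $\{0,\dots,N-1\}$, and parity
always refers to these values. A \emph{line} is a set
$\{x+ke_j:k\in\mathbb Z\}\subset\T$, and the \emph{box} at $x$ is
$\mathcal B_x=x+\{0,1\}^d$.
\end{notation}

\subsection{Model}
We identify a configuration with its set of occupied sites $\eta\subset\T$. For
$v\in\{\pm e_1,\dots,\pm e_d\}$, the jump $x\to x+v$ is \emph{legal} in $\eta$ if
\[
x-v\in\eta,\qquad x\in\eta,\qquad x+v\notin\eta .
\]
Give each $(x,v)$ an independent Poisson clock of rate one. When this clock rings,
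the jump $x\to x+v$ is performed if it is legal. This defines the FEP
$(\eta_t)_{t\ge0}$, whose generator we denote by $\mathcal L$. Under $\P_\rho$, the
sites are initially occupied independently with probability $\rho$, independently
of the clocks.

A \emph{pair} consists of two adjacent occupied sites. A configuration without a
pair has no legal jump, so it is absorbing. A recurrent class is \emph{active} if
it has more than one element. We write $\Sigma_{N,K}$ for the set of configurations
with $K$ particles, and $\ttr$ for the first time at which $\eta_t$ is recurrent.

\subsection{Structural Phase Transition}
Let $\rst=1-2^{-d}$. For even $N$, both bounds in the next theorem equal $\rst N^d$.

\begin{thm}\label{thm1}
Let $1\le K<N^d$.
\begin{enumerate}
\item If $K>N^d-\lfloor N/2\rfloor^d$, then $\Sigma_{N,K}$ has a single recurrent
class, and this class is active.
\item If $K\le N^d-\lceil N/2\rceil^d$, then $\Sigma_{N,K}$ has two or more
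recurrent classes.
\end{enumerate}
\end{thm}

The law of large numbers turns this into a statement about Bernoulli initial data.

\begin{cor}
Let $\rho\in(0,1)$. With high probability under $\P_\rho$, the recurrent class of
$\Sigma_{N,|\eta_0|}$ is unique and active if $\rho>\rst$, and is not unique if
$\rho<\rst$.
\end{cor}

\subsection{Dynamical Regimes}
Set $\rho_0=(4d)^{-2^{d+1}}$. This is less than $2^{-d}$ and larger than the value
used in \cite{KLS26}.

\begin{thm}\label{thm2}
There is $c'>0$ such that, for every $\rho\in(0,\rho_0)$,
\[
\lim_{N\to\infty}\P_\rho\Big[\tfrac18\log N<\ttr<c'(\log N)^3
\ \text{ and }\ \eta_{\ttr}\text{ is absorbing}\Big]=1 .
\]
\end{thm}

\begin{remark}
The proof of the upper bound and of absorption uses the initial law only to bound
the probability of the increasing event in Lemma \ref{lem:animals}. These two
conclusions therefore hold for every initial law stochastically dominated by the
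Bernoulli measure of density $\rho$, as in \cite[Remark 2.4]{KLS26}.
\end{remark}

\begin{thm}\label{thm3}
Let $\rho\in(1/2,\rst)$. There are $c,c'>0$ such that, for all even $N\ge4$ and all
$t\ge\sqrt N$,
\[
\P_\rho[\ttr\le t]\le c'e^{-cN/t}.
\]
In particular, if $t_N=o(N)$, then $\ttr>t_N$ with high probability along even $N$.
\end{thm}

\begin{remark}
Since $\rst\ge3/4$, this contains \cite[Theorem 2.5]{KLS26}. The choice
$t=cN/(3\log N)$ gives an error $O(N^{-3})$, the rate in
\cite[Theorem 5.1]{KLS26}. We do not treat odd $N$ in Theorem \ref{thm3}, nor the
conjectured exponential bound.
\end{remark}

\subsubsection*{Organization of the Paper}
Sections \ref{sec3}, \ref{sec4} and \ref{sec5} prove Theorems \ref{thm1},
\ref{thm2} and \ref{thm3}, respectively. Section \ref{sec5} uses Proposition
\ref{prop:line}, and Section \ref{sec4} can be read on its own.

\section{Levels and Proof of Theorem \ref{thm1}}\label{sec3}

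\subsection{Drops and Slides}
Let $N\ge4$. The \emph{level} $h(x)$ of a site is its number of odd coordinates.
Let $x$ be an occupied site with $x_j$ odd, and let $v=\pm e_j$. Both $x-v$ and
$x+v$ have level $h(x)-1$. We use two kinds of moves.
\begin{itemize}
\item \emph{Drop.} If $x-v$ is occupied and $x+v$ is vacant, make the jump
$x\to x+v$.
\item \emph{Slide of level $h(x)$.} If $x-v$ and $x+v$ are occupied, and $x+2v$ is
vacant and has odd $j$-th coordinate, make the jump $x+v\to x+2v$ and then the jump
$x\to x+v$. The net effect is to move a particle from $x$ to $x+2v$.
\end{itemize}
All these jumps are legal. With the odd positions underlined, the two moves are
\[
1\,\underline1\,0\ \longrightarrow\ 1\,\underline0\,1
\qquad\text{and}\qquad
1\,\underline1\,1\,\underline0\ \longrightarrow\ 1\,\underline0\,1\,\underline1 .
\]

Fix a recurrent class $\mathcal R\subset\Sigma_{N,K}$. Let $\mathcal M$ be a minimal
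nonempty subset of $\mathcal R$ that is closed under drops and slides. By
minimality, these moves lead from any element of $\mathcal M$ to any other. The sum
of the levels of the particles is lowered by a drop and preserved by a slide.
Hence \emph{no drop is possible in $\mathcal M$, and any two elements of
$\mathcal M$ are joined by slides}. Put
\[
S=\bigcup_{\xi\in\mathcal M}\xi ,
\]
and call a site \emph{always occupied} if it belongs to every $\xi\in\mathcal M$.

\begin{lem}\label{lem:replay}
Let $x\in S$ with $x_j$ odd. Then the two sites $x\pm e_j$ are both always
occupied, or both outside $S$.
\end{lem}

\begin{proof}
Fix $\xi\in\mathcal M$ containing $x$. Let $\zeta\in\mathcal M$ be arbitrary, and
join $\xi$ to $\zeta$ by slides. A slide of level $k$ reads only sites of levels $k$
and $k-1$, and changes only sites of level $k$. So if we skip all slides of level
at least $h(x)$, the remaining ones can still be performed in order. This gives a
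path in $\mathcal M$ along which $x$ stays occupied. Its final configuration agrees
with $\zeta$ at all levels below $h(x)$, and in particular at $x\pm e_j$.

At each step of this path the sites $x\pm e_j$ are in the same state, since
otherwise the particle at $x$ could drop. A slide fills only one site and empties
only one, so it cannot change this common state. Thus the two sites have the same
common state in $\zeta$ as in $\xi$.
\end{proof}

Call a nearest-neighbor edge \emph{regular} if its endpoints have different levels.
For even $N$ every edge is regular. Let $\mathbb O$ be the set of the $m^d$ sites
whose coordinates are all odd, and let $\mathbb E=\T\setminus\mathbb O$.

\begin{prop}\label{prop:line}
\leavevmode
\begin{enumerate}
\item If $S$ contains both endpoints of a regular edge in direction $e_j$, then $S$
contains the whole line through this edge. Moreover, the sites of this line with
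even $j$-th coordinate are always occupied.
\item If $S$ contains a box $\mathcal B_{2y}$ with $y\in\{0,\dots,m-1\}^d$, then all
sites of $\mathbb E$ are always occupied, and $K>N^d-m^d$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $x$ be the endpoint with $x_j$ odd. By Lemma \ref{lem:replay}, the sites
$x\pm e_j$ are always occupied. Let $v=\pm e_j$ be such that $x+2v$ has odd $j$-th
coordinate, and take $\xi\in\mathcal M$ containing $x$. Either $x+2v\in\xi$, or the
particle at $x$ can slide to $x+2v$. In both cases $x+2v\in S$, and we may repeat
the argument with the edge $\{x+v,x+2v\}$. Moving in both directions, we reach every
odd position on the line. Every even position is adjacent to an odd one, so (1)
follows.

(2) Applying (1) in the directions $e_1,\dots,e_d$ in turn shows that $S$ contains
$\mathbb T_N^{\,j}\times\prod_{i>j}\{2y_i,2y_i+1\}$ for $j=1,\dots,d$. Thus $S=\T$.
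Now (1) applies to every line, so every site with an even coordinate is always
occupied. Some $\xi\in\mathcal M$ also contains $(1,\dots,1)\in\mathbb O$, and hence
$K>|\mathbb E|=N^d-m^d$.
\end{proof}

\subsection{Above the Threshold: Uniqueness}

\begin{proof}[Proof of Theorem \ref{thm1}-(1)]
The assumption is $0<N^d-K<m^d$, which forces $N\ge4$. Let
\[
\Gamma=\{\eta\in\Sigma_{N,K}:\eta\supset\mathbb E\}.
\]
Take a recurrent class $\mathcal R$, with $\mathcal M$ and $S$ as above. The $m^d$
boxes $\mathcal B_{2y}$ are disjoint and there are fewer than $m^d$ vacancies, so $S$
contains one of these boxes. Proposition \ref{prop:line}-(2) gives
$\mathcal M\subset\Gamma$.

Join two sites of $\mathbb O$ if they differ by $\pm2e_j$ for some $j$. This graph is
connected. In a configuration of $\Gamma$, a particle in $\mathbb O$ can slide to any
vacant neighbor in this graph. Simple exclusion on a connected graph is irreducible,
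so all elements of $\Gamma$ communicate. Hence every recurrent class contains
$\Gamma$, and there is only one. It is active because
$|\Gamma|=\binom{m^d}{N^d-K}\ge2$.
\end{proof}

\subsection{Below the Threshold: Non-Uniqueness}
Call $A\subset\T$ \emph{line-closed} if it contains the line through any two
adjacent sites of $A$. A legal jump $x\to x+v$ lands on the line through the pair
$\{x-v,x\}$. Therefore:
\begin{equation}\label{eq:trap}
\text{if $A$ is line-closed and $\eta\subset A$, then every configuration reachable
from $\eta$ lies in $A$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}-(2)]
Let $A$ be the set of sites with at least one odd coordinate, so that
$|A|=N^d-\lceil N/2\rceil^d\ge K$. A line either lies in $A$, or meets $A$ exactly in
its odd positions, no two of which are adjacent. So $A$ and its translates are
line-closed. By \eqref{eq:trap}, for each translate there is a recurrent class in
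$\Sigma_{N,K}$ whose configurations lie in that translate. Since $0\notin A$, the
translates have empty intersection. As $K\ge1$, these classes cannot all coincide.
\end{proof}

\section{Visited Components and Proof of Theorem \ref{thm2}}\label{sec4}

Throughout this section $\rho<\rho_0$, $N$ is large, and
\[
L=\lceil(d+1)\log_2N\rceil,\qquad T=8dL^3 .
\]
Thus $N^d\le2^L/N$ and $L<N/2$. For $C\subset\T$, let $\eta^C_t$ be the FEP on $\T$
started from $\eta_0\cap C$ and driven by the same clocks as $\eta_t$.

\subsection{Components of the Visited Set}
Let $V=\bigcup_{t\ge0}\eta_t$ be the set of sites that are ever occupied.

\begin{lem}\label{lem:comp}
If $C$ is a connected component of $V$, then $\eta_t\cap C=\eta^C_t$ for all $t$, and
$|\eta_0\cap C|\ge2^{-d}|C|$.
\end{lem}

\begin{proof}
Consider a ring of the clock $(x,v)$. If the jump is legal in the current
configuration $\eta$, then $x-v,x,x+v$ all belong to $V$. So either all three lie in
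$C$, and the jump is legal in $\eta\cap C$, or none does, and $\eta\cap C$ is
unchanged. Conversely, suppose that the jump is legal in $\eta\cap C$. A particle of
$\eta$ at $x+v$ would belong to $C$, so there is none, and the jump is legal in
$\eta$. Induction over the rings proves the first claim.

A legal jump never empties a box: if a particle leaves the box by $x\to x+v$, then
its facilitator $x-v$ lies in the box. Apply this to $\eta^C$, at a time $t$ by which
every site of $C$ has been visited. Each box $\mathcal B_x$ with $x\in C$ then contains
a particle of $\eta^C_t$. A particle lies in $2^d$ boxes, so
$|C|\le2^d|\eta^C_t|=2^d|\eta_0\cap C|$.
\end{proof}

A connected set of $n$ sites is the range of a walk of $2(n-1)$ steps around a
spanning tree. Hence
\begin{equation}\label{eq:count}
\#\{C\subset\T\text{ connected}:|C|=n\}\le N^d(4d^2)^{n-1}.
\end{equation}

\begin{lem}\label{lem:animals}
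The probability that some connected set $C$ satisfies $|C|>L$ and
$|\eta_0\cap C|\ge2^{-d}|C|$ is at most $1/N$.
\end{lem}

\begin{proof}
Let $|C|=n$. A union bound over the subsets of $C$ gives
\[
\P_\rho\big[|\eta_0\cap C|\ge2^{-d}n\big]\le2^n\rho^{2^{-d}n}\le(8d^2)^{-n}.
\]
By \eqref{eq:count}, the probability in question is at most
$N^d\sum_{n>L}2^{-n}\le1/N$.
\end{proof}

\subsection{Upper Bound of Theorem \ref{thm2}}
For a deterministic set $C$, let $\sigma_C$ be the first time at which $\eta^C_t$ has
no pair or is not contained in $C$.

\begin{lem}\label{lem:freeze}
If $C$ is connected and $|C|\le L$, then
$\P_\rho[\sigma_C>t\mid\eta_0]\le\exp\big(\frac L4-\frac{t}{2L^2}\big)$ for all $t\ge0$.
\end{lem}

\begin{proof}
In this proof we put the origin at a site of $C$ and take coordinates in
$(-N/2,N/2]$. Every $x\in C$ has $\|x\|_1\le L-1$, so no jump from $C$ wraps around the
torus. Set
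\[
Q(\zeta)=\sum_{x\in\zeta}\|x\|_2^2,\qquad\lambda=\frac1{4L^2},\qquad W=e^{-\lambda Q}.
\]
Let $\zeta\subset C$, so that $Q(\zeta)\le L^3$. The legal jumps of $\zeta$ are the two
outward jumps at the ends of each maximal run of two or more consecutive particles
on a line. If such a run occupies the coordinates $a,\dots,b$, its two jumps change
$Q$ by $q_-=1-2a$ and $q_+=1+2b$. Here $q_-+q_+\ge4$ and $|q_\pm|\le2L$. Since
$e^{-s}\le1-s+s^2$ for $|s|\le1$,
\[
(e^{-\lambda q_-}-1)+(e^{-\lambda q_+}-1)\le-4\lambda+8L^2\lambda^2=-2\lambda .
\]
Summing over the runs gives $\mathcal LW(\zeta)\le-2\lambda W(\zeta)$ whenever
$\zeta\subset C$ has a pair. Therefore
$e^{2\lambda(t\wedge\sigma_C)}W(\eta^C_{t\wedge\sigma_C})$ is a positive supermartingale.
It starts at a value at most $1$, and on $\{\sigma_C>t\}$ it is at least
$e^{2\lambda t-\lambda L^3}$. Markov's inequality finishes the proof.
\end{proof}

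By \eqref{eq:count} and Lemma \ref{lem:freeze}, the probability that $\sigma_C>T$ for
some connected $C$ with $|C|\le L$ is at most
\[
N^d(4d^2)^Le^{L/4-4dL}\le\frac1N\big(8d^2e^{1/4-4d}\big)^L\le\frac1N .
\]
Suppose that neither this event nor the event of Lemma \ref{lem:animals} occurs, and
let $C$ be a component of $V$. Lemma \ref{lem:comp} gives $|C|\le L$, so
$\sigma_C\le T$. The process $\eta^C_t=\eta_t\cap C$ never leaves $C$, so it has no pair
from time $\sigma_C$ on. Every pair of $\eta_T$ would lie in one component of $V$. We
conclude that
\begin{equation}\label{eq:upper}
\P_\rho[\eta_T\text{ has no pair}]\ge1-2/N .
\end{equation}

\subsection{Lower Bound of Theorem \ref{thm2}}
Let $t_0=\frac18\log N$, and consider the $m^d$ disjoint edges $\{2y,2y+e_1\}$ with
$y\in\{0,\dots,m-1\}^d$. With probability $\rho^2e^{-4dt_0}=\rho^2N^{-d/2}$, a given edge
is a pair at time $0$ and none of the $4d$ clocks at its endpoints rings by time
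$t_0$. These events are independent, so
\begin{equation}\label{eq:lower}
\P_\rho[\eta_{t_0}\text{ has no pair}]\le\exp\big(-\rho^2m^dN^{-d/2}\big)\longrightarrow0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}]
By \eqref{eq:upper} and \eqref{eq:lower}, with high probability $\eta_{t_0}$ has a pair
and $\eta_T$ has none. Then $\eta_T$ is absorbing, and $\ttr\le T=O((\log N)^3)$. The
recurrent class entered at time $\ttr$ contains $\eta_T$, so it equals $\{\eta_T\}$.
Hence $\eta_t=\eta_T$ for all $t\ge\ttr$, which also shows that $\ttr>t_0$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec5}

In this section $N\ge4$ is even.

\subsection{A Criterion for Transience}

\begin{lem}\label{lem:criterion}
Suppose that $|\eta|\le\rst N^d$ and that each of the lines $\mathbb T_N\times\{y\}$,
$y\in\{0,1\}^{d-1}$, contains a pair of $\eta$. Then $\eta$ is transient.
\end{lem}

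\begin{proof}
Suppose that $\eta$ belongs to a recurrent class $\mathcal R$, and take $\mathcal M$ and
$S$ as in Section \ref{sec3}. All edges are regular, so $S$ is line-closed by
Proposition \ref{prop:line}-(1). Since $\eta$ is reachable from $\mathcal M$,
\eqref{eq:trap} gives $\eta\subset S$. Hence $S$ contains the $2^{d-1}$ given lines, and
with them the box $\mathcal B_0$. Proposition \ref{prop:line}-(2) now gives
$|\eta|>N^d-m^d=\rst N^d$, a contradiction.
\end{proof}

\subsection{Pairs on a Line}

\begin{lem}\label{lem:pair}
Let $t>0$, $n=\lceil100dt\rceil$ and $k=\lfloor N/(4n+2)\rfloor$. For every line $\ell$ in
direction $e_1$,
\[
\P_\rho[\ell\text{ contains no pair of }\eta_t]\le(2-2\rho)^k+N2^{-n}.
\]
\end{lem}

\begin{proof}
Call $\{x-v,x,x+v\}$ the support of the clock $(x,v)$. A \emph{chain} of length $n$ from
$z$ consists of sites $z=z_0,z_1,\dots,z_n$ and rings at times $t\ge s_1>\dots>s_n>0$,
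where the $i$-th ring comes from a clock whose support contains $z_{i-1}$ and $z_i$.
Let $G_z$ be the event that there is no such chain.

Each site lies in the supports of $6d$ clocks, so there are at most $(18d)^n$ choices
of clocks and sites. For each choice, the expected number of decreasing $n$-tuples of
rings is $t^n/n!$. Indeed, the $\kappa=2dN^d$ clocks together ring a Poisson number $Z$
of times, of mean $\kappa t$, with independent uniform labels, and $\binom Zn\kappa^{-n}$
has mean $t^n/n!$. Consequently
\[
\P_\rho[G_z^c]\le\frac{(18dt)^n}{n!}\le\Big(\frac{18edt}{n}\Big)^n\le2^{-n}.
\]

To find the state of $z$ at time $t$, look for the last ring of a clock whose support
contains $z$. If there is none, the state is the initial one. Otherwise it is
determined by the states of the three sites of that support just before the ring, and
we continue recursively. This recursion follows chains, and each step of a chain has
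length at most $2$. So both $G_z$ and $G_z\cap\{z\in\eta_t\}$ depend only on the initial
states and the clocks at sites within distance $2n$ of $z$.

Choose $k$ edges $\{w_i,w_i+e_1\}$ on $\ell$, with $w_{i+1}=w_i+(4n+2)e_1$. Let $A_i$ be the
event that $G_{w_i}$ and $G_{w_i+e_1}$ hold and that the $i$-th edge is not a pair of
$\eta_t$. The $A_i$ depend on disjoint slabs of width $4n+2$, so they are independent.
By translation invariance and conservation of particles, each site is vacant at time
$t$ with probability $1-\rho$. Hence $\P_\rho[A_i]\le2-2\rho$. If $\ell$ contains no pair,
then either all the $A_i$ occur or one of the $2k\le N$ events $G_{w_i},G_{w_i+e_1}$ fails.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm3}]
If $\ttr\le t$, then $\eta_t$ is recurrent. Lemmas \ref{lem:criterion} and \ref{lem:pair}
therefore give
\[
\P_\rho[\ttr\le t]\le\P_\rho\big[|\eta_0|>\rst N^d\big]
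+2^{d-1}(2-2\rho)^k+2^{d-1}N2^{-n}.
\]
Let $t\ge\sqrt N$. The first term is at most $e^{-2(\rst-\rho)^2N^d}$ by Hoeffding's
inequality. In the second, $2-2\rho<1$ and $k\ge N/(406dt)-1$. In the third,
$N2^{-n}\le t^22^{-100dt}\le e^{-t}\le e^{-N/t}$. So the sum is at most $c'e^{-cN/t}$. The last
assertion follows by taking $t=\max\{t_N,\sqrt N\}$.
\end{proof}

\end{document}
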